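\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ham}{ham}

\begin{document}
\title[Convergence of $V$-variable fractals]{The Exact Rate at which $V$-variable Fractals Approach Standard Random Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barnsley, Hutchinson and Stenflo bounded the Monge Kantorovitch distance between $V$-variable code trees and independently labelled code trees, first by a multiple of $V^{-1/4}$ and later by a multiple of $V^{-1/3}$. We show that its true order is $1/(\sqrt V\log V)$. We also give an asymptotic formula, in which the leading coefficient oscillates between two explicit constants. We then find the optimal rate of convergence for $V$-variable fractal sets and for $V$-variable fractal measures, for every contractivity factor. The two rates are in general different. Finally, for similitudes with the open set condition, we show that the $V$-variable Hausdorff dimension is $D-c/V+o(1/V)$, where $D$ is the dimension of the standard random fractal and $c$ is explicit.
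\end{abstract}
\maketitle

\section{Introduction and Notation}

\subsection{$V$-variable Fractals and Random Fractals.}
Standard random fractals, in which an iterated function system (IFS) is chosen independently at every node of a tree, are due to Falconer \cite{Fa}, Graf \cite{Gr}, and Mauldin and Williams \cite{MW}. Barnsley, Hutchinson and Stenflo \cite{BHS05} introduced $V$-variable fractals, which have at most $V$ shapes at each level and can be sampled by a forward algorithm.

The use of that algorithm to simulate standard random fractals rests on their approximation theorem \cite[Theorem 12]{BHS05}. It compares the distribution $\rho_V$ of $V$-variable $M$-fold code trees with the distribution $\rho$ of independently labelled trees. It states that $d(\rho_V,\rho)\le 1.4(M/V)^{1/4}$, and that the supports are within Hausdorff distance $1/V$. In \cite[Theorem 7.1]{BHS08} the first bound was improved to $1.4V^{-1/3}$, the best we know of, and it was then transferred to sets and measures. The dimension of $V$-variable fractals was computed in \cite{BHS12}. Its convergence as $V\to\infty$ was conjectured explicitly in \cite{Tr} and recently proved by de Wit \cite{dW}, with no rate stated.

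In this paper we determine the rates. For every nondegenerate choice of probabilities,
\[
d(\rho_V,\rho)\asymp\frac1{\sqrt V\log V},
\]
and we find an asymptotic equivalent for the left side. The distance between the supports has order $1/(V\log V)$. For IFSs with contractivity factor $M^{-\alpha}$, the optimal rates for the distributions of fractal sets and of fractal measures are, respectively,
\begin{equation}\label{rates}
\varepsilon_\alpha(V)=\begin{cases}(\sqrt V\log V)^{-\alpha},&\alpha<2,\\ V^{-1},&\alpha\ge2,\end{cases}
\qquad
\tilde\varepsilon_\alpha(V)=\begin{cases}(V\log V)^{-\alpha},&\alpha<1,\\ V^{-1}\log\log V,&\alpha=1,\\ V^{-1},&\alpha>1.\end{cases}
\end{equation}
The dimensions converge at rate $1/V$.

\subsection{An Example.}
Here is an informal account of the simplest case. Take two equally likely IFSs of two maps each, and run the algorithm of \cite{BHS05} with $V$ screens. Each of the $2^j$ nodes at level $j$ of the resulting tree takes its subtree from one of the screens. Two nodes first share a screen when $2^j$ is about $\sqrt V$. This suggests an error of order $V^{-1/2}$.

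However, an observer sees only the labels. Among $\sqrt V$ independent subtrees, some two will agree by chance in their first $\log_2V$ labels. The sharing is therefore invisible until subtrees with about $\log_2V$ nodes have been inspected, which happens at a level $k$ with $2^k$ of order $\sqrt V\log V$. Since $k$ is an integer, the leading coefficient oscillates. Evaluating the constants in Theorem \ref{main} numerically gives
\[
\liminf_{V\to\infty}\sqrt V\,(\log_2V)\,d(\rho_V,\rho)\approx1.04,\qquad
\limsup_{V\to\infty}\sqrt V\,(\log_2V)\,d(\rho_V,\rho)\approx2.09 .
\]
The main difficulty is that by level $k$ there have been about $(\log V)^2$ sharings. We must show that those occurring late have a negligible effect, even collectively.

\subsection{The structure of this paper.}
In Section \ref{trees} we review code trees and join $\rho$ to $\rho_V$ by a chain of measures. Each link of the chain replaces an independent sample by a sample from a pool of size $V$. Section \ref{pool} compares these two kinds of sample. Section \ref{code} contains the main theorem and its proof. In Section \ref{super} we treat fractal sets, fractal measures and dimensions, in that order. Section \ref{gen} mentions what remains open.

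\subsection{Some Notation.}
We fix integers $M,N\ge2$ and probabilities $P_1,\dots,P_N>0$ with sum one, and put
\[
H=-\sum_nP_n\log P_n,\qquad \eta=\frac12\Bigl(1-\sum_nP_n^2\Bigr),\qquad c_M=\frac{M^2}{2(M^2-1)} .
\]
Logarithms are natural unless a base is shown. Positive constants $c,C$ may depend on the fixed data, but not on $V$ or on the level in the tree. We write $f\asymp g$ if $cg\le f\le Cg$ for large $V$, and $f\sim g$ if $f/g\to1$.

For a compact metric space $\X$, let $\mathbb H(\X)$ be the space of nonempty compact subsets with the Hausdorff metric. Let $\mathbb P(\X)$ be the space of probability measures with the Monge Kantorovitch metric. This is the supremum of $\int f\,d(\mu-\nu)$ over $1$-Lipschitz $f$, or equivalently the least expected distance in a coupling of $\mu$ and $\nu$. We use the same symbol for a metric and for the metrics it induces on these spaces. Total variation distance is $\|\mu-\nu\|=\sup_E|\mu(E)-\nu(E)|$.

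\section{Code Trees}\label{trees}

\subsection{Metrics on Code Trees.}
Let $T$ be the tree of finite words in $\{1,\dots,M\}$. Let $T_k$ consist of the nodes of level $|i|\le k$, and let $t_k=|T_k|$. Thus $t_{k+1}=Mt_k+1$ and $M^k\le t_k<2M^k$. A \emph{code tree} is a map $\omega:T\to\{1,\dots,N\}$, and $\Omega$ is the set of code trees. Under $\rho$ the labels $\omega(i)$ are independent with distribution $(P_n)$.

Let $q_k$ be the distribution of $\omega|_{T_k}$ under $\rho$, and let $S_k=-\log q_k(\omega|_{T_k})$. Then $S_k$ is a sum of $t_k$ bounded, positive, i.i.d.\ random variables with mean $H$. We write $\|\mu-\nu\|_k$ for the total variation distance between the marginals of $\mu$ and $\nu$ on $T_k$.

For $\alpha>0$ put $\theta=M^{-\alpha}$. Let $d_\alpha(\omega,\omega')=\theta^k$, where $k$ is the first level at which $\omega$ and $\omega'$ differ. The metric of \cite{BHS05} is $d=d_1$. The following is a case of a known formula for ultrametric spaces, see \cite{Kl}.

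\begin{lemma}\label{ultra}
For $\mu,\nu\in\mathbb P(\Omega)$ we have $d_\alpha(\mu,\nu)=(1-\theta)\sum_{k\ge0}\theta^k\|\mu-\nu\|_k$.
\end{lemma}

\begin{proof}
Let $E_k$ be the union of the level-$k$ cylinders with more $\mu$-mass than $\nu$-mass. The function $(1-\theta)\sum\theta^k1_{E_k}$ is $1$-Lipschitz, which gives one inequality.

Conversely, let $f$ be $1$-Lipschitz. Enclose $f(\Omega)$ in an interval of length $1$, with left endpoint $f_{-1}$. Inductively, enclose the image of each level-$k$ cylinder in an interval of length $\theta^{k+1}$ lying inside the interval of its parent, and let $f_k$ be the left endpoint. Then $f_k\to f$ uniformly. Also $f_k-f_{k-1}$ is constant on level-$k$ cylinders and takes values in $[0,\theta^k-\theta^{k+1}]$. Integrate against $\mu-\nu$ and sum.
\end{proof}

\subsection{The Measure $\rho_V$.}
We use the description in \cite[Section 4.3]{BHS05}. For $j\ge0$, $v\le V$ and $m\le M$, take independent random variables $N^j_v$ with distribution $(P_n)$ and $L^j_v(m)$ uniform on $\{1,\dots,V\}$. Give each node a \emph{type} by $K(\emptyset)=1$ and $K(im)=L^{|i|}_{K(i)}(m)$. Then $\rho_V$ is the distribution of the code tree $i\mapsto N^{|i|}_{K(i)}$. Its support $\Omega_{V,1}$ consists of the trees with at most $V$ distinct subtrees at each level. We put
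\[
\Delta_k=\|\rho_V-\rho\|_k .
\]

A \emph{slot} at level $j\ge1$ is a pair $(v,m)$, where $v$ is a type occurring at level $j-1$. The node $im$ belongs to the slot $(K(i),m)$. There are at most $M^j$ slots at level $j$, and they receive independent uniform types. A \emph{collision} occurs when two slots at one level receive the same type.

Let $\pi_k$ be the probability that there is no collision at levels $\le k$. Given this event, the labels on $T_k$ have distribution $q_k$. Hence, as in \cite{BHS05},
\begin{equation}\label{birthday}
\Delta_k\le1-\pi_k\le\frac1V\sum_{j=1}^k\binom{M^j}2\le\frac{c_MM^{2k}}V .
\end{equation}

\subsection{A Chain of Measures from $\rho$ to $\rho_V$.}\label{chain}
Construct types at levels $\le j$ and labels at levels $<j$ as above. Take independent trees $Y_1,\dots,Y_V$ with distribution $\rho$, and attach $Y_v$ at every level-$j$ node of type $v$. Let $\nu_j$ be the distribution of the resulting tree. Then $\nu_0=\rho$, and $\nu_j$ agrees with $\rho_V$ on $T_j$.

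A tree with distribution $\rho$ consists of a root label and $M$ subtrees, all independent, and each subtree has distribution $\rho$. This gives a common description of $\nu_{j-1}$ and $\nu_j$. First construct the types and labels at levels $<j$, which determine the slots at level $j$. Then choose one tree for each slot and attach it at all nodes of that slot. For $\nu_{j-1}$ these trees are independent with distribution $\rho$. For $\nu_j$ they are drawn with replacement from $Y_1,\dots,Y_V$.

\section{Sampling from a Finite Pool}\label{pool}

Let $q$ be a probability distribution. Let $Y_1,\dots,Y_V$ have distribution $q$ and let $U_1,\dots,U_J$ be uniform on $\{1,\dots,V\}$, all independent. We call $X=(Y_{U_1},\dots,Y_{U_J})$ a \emph{pool sample}, and denote its distribution by $Q_J$.

Let $\mathcal U_r=\{U_1,\dots,U_{r-1}\}$ and $b_r=|\mathcal U_r|$. Let $\hat q_r$ be the empirical measure of $(Y_v)_{v\in\mathcal U_r}$. Given the indices, this is the empirical measure of $b_r$ independent samples from $q$. Given $U_1,\dots,U_{r-1}$ and $X_1,\dots,X_{r-1}$, the distribution of $X_r$ is
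\begin{equation}\label{cond}
q+\frac{b_r}V(\hat q_r-q),
\end{equation}
where the second term is zero for $r=1$.

Let $X'$ be an independent vector with the product distribution $q^J$. Replacing one coordinate at a time, as in Lindeberg's method, we obtain from (\ref{cond})
\begin{equation}\label{replace}
\E\psi(X)-\E\psi(X')=\sum_{r=1}^J\E\,\frac{b_r}V\int\psi(X_1,\dots,X_{r-1},y,X'_{r+1},\dots,X'_J)\,d(\hat q_r-q)(y)
\end{equation}
whenever all the terms are integrable.

The next lemma says that repeating a common value has little effect. Its entropy estimate is an analogue of Stam's bound \cite{St} for sampling with and without replacement. See also Diaconis and Freedman \cite{DF}, who contrast the rates for small and large alphabets.

\begin{lemma}\label{rare}
Let $q$ have finite support, let $x\in\mathbb R$, and let $R=\{y:q(y)<e^{-x}\}$. Let $\mathcal C_R$ be the event that $U_r=U_{r'}$ and $X_r\in R$ for some $r\ne r'$. There is a random vector $X^*$, equal to $X$ outside $\mathcal C_R$, whose distribution $Q^*$ satisfies $\|Q^*-q^J\|\le Je^{x/2}/(2V)$. In particular
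\[
\|Q_J-q^J\|\le\frac{J^2q(R)+Je^{x/2}}{2V}.
\]
\end{lemma}

\begin{proof}
First consider any $q$ with $A$ atoms. The empirical measure of $b$ independent samples has expected $\chi^2$-divergence $(A-1)/b$ from $q$. So the measure (\ref{cond}) has expected $\chi^2$-divergence at most $(r-1)(A-1)/V^2$ from $q$. Relative entropy is convex and is bounded by the $\chi^2$-divergence. By the chain rule, the relative entropy of $Q_J$ with respect to $q^J$ is therefore at most $\binom J2(A-1)/V^2$. Pinsker's inequality gives
\begin{equation}\label{stam}
\|Q_J-q^J\|\le J\sqrt{A-1}/(2V).
\end{equation}

Now define $X^*$ from $X$ as follows. Whenever $X_r\in R$ and $U_r\in\mathcal U_r$, replace $X_r$ by a fresh sample from $q(\,\cdot\,|R)$. Collapse $R$ to a single point, so that $q$ becomes a distribution $\bar q$ with at most $e^x+1$ atoms. The collapsed vector $X^*$ is a pool sample from $\bar q$. Given the collapsed vector, the coordinates of $X^*$ lying in $R$ are independent with distribution $q(\,\cdot\,|R)$. The same rule recovers $q^J$ from $\bar q^J$. So the bound on $\|Q^*-q^J\|$ follows from (\ref{stam}) applied to $\bar q$. Finally, $\Pr(\mathcal C_R)\le\binom J2q(R)/V$.
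\end{proof}

By Section \ref{chain} and Lemma \ref{rare} with $q=q_{k-j}$, we have for $1\le j\le k$ and all real $x$
\begin{equation}\label{link}
\|\nu_j-\nu_{j-1}\|_k\le\frac{M^{2j}\Pr(S_{k-j}>x)+M^je^{x/2}}{2V}.
\end{equation}

\section{Convergence on the Space of Code Trees}\label{code}

\subsection{The Distance between $\rho_V$ and $\rho$.}
Let $h=h(V)$ be the least integer $h\ge0$ with $Ht_h\ge\frac34\log V$. For large $V$,
\begin{equation}\label{height}
Ht_{h-1}<\tfrac34\log V,\qquad Ht_{h+1}>\tfrac32\log V,\qquad M^h\asymp\log V .
\end{equation}
Put $\phi_V=\Pr(S_h>\log V)$ and $\kappa=N^{t_h}/V$. For $\lambda>0$ define
\[
\Gamma_V(\lambda)=\begin{cases}
1-\exp\Bigl(-\dfrac{\lambda}{M^2-1}-\lambda\phi_V\Bigr)&\text{if the $P_n$ are not all equal},\\[2ex]
\E\bigl(1-e^{-2c_M\lambda}(1+\kappa)^Z\bigr)_+&\text{if the $P_n$ are all equal},
\end{cases}
\]
where $Z$ is Poisson with mean $\lambda/\kappa$. For $0<\alpha<2$ define
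\[
\Psi(x)=(1-\theta)\sum_{j\in\mathbb Z}\theta^{j-x}\bigl(1-\exp(-c_MM^{2(j-x)})\bigr).
\]
This function is continuous and positive, and has period one.

\begin{theorem}\label{main}
For every $\alpha>0$ we have $d_\alpha(\rho_V,\rho)\asymp\varepsilon_\alpha(V)$. More precisely, the following hold as $V\to\infty$.

(i) If $\alpha<2$, then
\begin{equation}\label{equiv}
d_\alpha(\rho_V,\rho)\sim(1-\theta)\sum_{j\in\mathbb Z}\theta^{h+j}\,\Gamma_V\Bigl(\frac{M^{2j}}{2V}\Bigr).
\end{equation}
The lower and upper limits of $(\sqrt V\log V)^\alpha d_\alpha(\rho_V,\rho)$ are
\[
\Bigl(\frac H{M-1}\Bigr)^\alpha\min\Psi\qquad\text{and}\qquad\Bigl(\frac{MH}{M-1}\Bigr)^\alpha\max\Psi .
\]

(ii) If $\alpha\ge2$, then $Vd_\alpha(\rho_V,\rho)$ converges to a positive finite limit.
\end{theorem}

The proof is in Sections \ref{profilesec} and \ref{proofsec}. We first record two elementary results, namely a bound valid for every $V$ and the exact distance between the supports.

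\begin{theorem}\label{explicit}
For all $V\ge1$ and all choices of $N$ and $(P_n)$,
\[
d_1(\rho_V,\rho)\le\sqrt{\frac{M+1}{2(M-1)}}\;V^{-1/2}<1.23\,V^{-1/2}.
\]
Let $j_V$ and $g_V$ be the least nonnegative integers with $M^{j_V}>V$ and $N^{t_{g_V}}>V$. Then
\[
d_\alpha(\Omega_{V,1},\Omega)=\theta^{j_V+g_V}\asymp(V\log V)^{-\alpha}.
\]
\end{theorem}

\begin{proof}
Let $z=\sqrt{V/c_M}>1$ and choose $k\ge0$ with $z/M\le M^k<z$. By Lemma \ref{ultra} and (\ref{birthday}), $d_1(\rho_V,\rho)\le M^k/z^2+M^{-k-1}$. This is a convex function of $M^k$, and it equals $(1+1/M)/z$ at both $z/M$ and $z$. The first claim follows.

Over all labellings of $T_k$, the largest number of distinct subtrees at level $j\le k$ is $\min(M^j,N^{t_{k-j}})$. If this is at most $V$ for every $j$, then any labelling of $T_k$, extended by the constant label $1$, lies in $\Omega_{V,1}$. Otherwise some labelling has no extension in $\Omega_{V,1}$. The second case occurs exactly when $k\ge j_V+g_V$.
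\end{proof}

\begin{remark}
The logarithm in Theorem \ref{main} cannot be gained uniformly in $(P_n)$. Fix $V$ and $k$, let $P_n=1/N$, and let $N\to\infty$. The event that two level-$k$ nodes have the same label has $\rho$-measure tending to $0$ and $\rho_V$-measure at least $1-\pi_k$. So $\Delta_k\to1-\pi_k$, which is at least $1-e^{-1/4}$ when $k\ge1$ and $M^k\ge\sqrt V$. Thus $V^{-1/2}$ is the best uniform order.
\end{remark}

\subsection{The Distance at a Given Level.}\label{profilesec}

\begin{lemma}\label{order}
For all $k,V\ge1$ we have $2\eta/V\le\Delta_k\le CM^{2k}/(k^2V)$.
\end{lemma}

\begin{proof}
The event $\{\omega(1)=\omega(2)\}$ has $\rho$-measure $1-2\eta$ and $\rho_V$-measure $1-2\eta+2\eta/V$. This gives the lower bound.

For the upper bound, sum (\ref{link}) over $j$ with $x=k\log M$. Since $S_g\le CM^g$, the probability in (\ref{link}) vanishes unless $M^{k-j}\ge ck$. Hence $V\Delta_k\le C(M^{2k}/k^2+M^{3k/2})$.
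\end{proof}

We need two facts about $\Gamma_V$. First,
\begin{equation}\label{sandwich}
1-e^{-\lambda/(M^2-1)}\le\Gamma_V(\lambda)\le1-e^{-2c_M\lambda}.
\end{equation}
Here $2c_M=1+1/(M^2-1)$. For equal $P_n$, the inequalities follow from $\E(1+\kappa)^Z=e^\lambda$ and $(1+\kappa)^Z\ge1$.

Second, suppose that the $P_n$ are equal and that $\lambda$ stays in a compact subset of $(0,\infty)$. If $\kappa\to\infty$, then $Z\to0$ in probability, so $\Gamma_V$ approaches the upper bound in (\ref{sandwich}). If $\kappa\to0$, then $Z\log(1+\kappa)-\lambda\to0$ in probability, so $\Gamma_V$ approaches the lower bound. Since now $S_h=\log V+\log\kappa$, in both cases the two formulas defining $\Gamma_V$ differ by $o(1)$.

\begin{lemma}\label{profile}
Fix $B>1$. As $V\to\infty$, we have $\Delta_{h+j}-\Gamma_V(\lambda)\to0$ uniformly over the integers $j$ for which $\lambda=M^{2j}/(2V)$ lies in $[1/B,B]$.
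\end{lemma}

\begin{proof}
It is enough to consider a sequence along which $\lambda\to\lambda_0$, $\phi_V\to\phi_0$ and $\kappa\to\kappa_0\in[0,\infty]$. Put $k=h+j$ and $J=M^j$. Then $J\asymp\sqrt V$ and $M^k\asymp\sqrt V\log V$.

\emph{Step 1. Collisions after level $j$ are invisible.} Take $x=\frac78\log V$. By (\ref{height}) and Hoeffding's inequality, $\Pr(S_g>x)\le\Pr(S_{h-1}>x)\le V^{-c}$ for $g<h$. Summing (\ref{link}) over the levels $j+1,\dots,k$ gives
\[
\|\rho_V-\nu_j\|_k\le\frac h{2V}\bigl(M^{2k}V^{-c}+M^kV^{7/16}\bigr)\to0 .
\]

\emph{Step 2. Collisions before level $j$ are visible.} Write $\nu_j=\pi_{j-1}\mu+(1-\pi_{j-1})\mu'$, where $\mu$ is conditioned on having no collision at levels $<j$, and $\mu'$ on having one. We have
\[
\pi_{j-1}=\prod_{g=1}^{j-1}\prod_{r<M^g}\Bigl(1-\frac rV\Bigr)\to p:=e^{-\lambda_0/(M^2-1)} .
\]
Let $E$ be the event that two nodes of level $j-1$ carry the same subtree $y$ of height $h+1$, and that $q_{h+1}(y)\le V^{-5/4}$. Then $\rho(E)\le J^2V^{-5/4}\to0$.

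A collision at a level $<j$ forces two nodes of level $j-1$ to have the same type. Given the types at levels $<j$, their common subtree has distribution $\nu_1$, and $\|\nu_1-\rho\|\le M^2/V$. Hence, by (\ref{height}) and the law of large numbers,
\[
\mu'(E^c)\le M^2/V+\Pr\bigl(S_{h+1}<\tfrac54\log V\bigr)\to0 .
\]
Regard all the measures as mass functions on the labellings $\tau$ of $T_k$. Then $\|\rho-\nu_j\|_k=\sum_\tau(\rho-\nu_j)_+$. This differs from $\sum_\tau(\rho-\pi_{j-1}\mu)_+$ by at most $\sum_\tau\min(\rho,\mu')\le\rho(E)+\mu'(E^c)$. Moreover $\rho=q_{j-1}\otimes q^J$ and $\mu=q_{j-1}\otimes Q_J$, where $q=q_h$. With Step 1 we obtain
\[
\Delta_k=I+o(1),\qquad I=\sum_{\mathbf y}\bigl(q^J(\mathbf y)-p\,Q_J(\mathbf y)\bigr)_+ .
\]

\emph{Step 3. Level $j$, when the $P_n$ are not all equal or $\kappa_0\in\{0,\infty\}$.} There is $\zeta=\zeta_V\to\infty$ with $\Pr(|S_h-\log V|\le\zeta)\to0$. For unequal $P_n$ take $\zeta=t_h^{1/4}$ and use the central limit theorem. For equal $P_n$ take $\zeta=\frac12|\log\kappa|$. So the sets $R_\pm=\{y:q(y)<e^{\pm\zeta}/V\}$ both satisfy $q(R_\pm)\to\phi_0$.

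By the birthday problem, the number of indices repeated among $U_1,\dots,U_J$ is asymptotically Poisson with mean $\lambda_0$. It is independent of the pool, so $\Pr(\mathcal C_{R_\pm}^c)\to e^{-\lambda_0\phi_0}$.

Apply Lemma \ref{rare} to $R_+$. It gives $\|Q^*-q^J\|\le Je^{-\zeta/2}/\sqrt V\to0$. Therefore
\[
I=1-\sum_{\mathbf y}\min(Q^*,p\,Q_J)+o(1)\le1-p\Pr(\mathcal C_{R_+}^c)+o(1).
\]
For the reverse inequality, let $E'$ be the set of vectors with two equal coordinates in $R_-$. Then $q^J(E')\le J^2e^{-\zeta}/V\to0$ and $Q_J(E')\ge\Pr(\mathcal C_{R_-})$. Summing only outside $E'$ gives $I\ge1-p\Pr(\mathcal C_{R_-}^c)-o(1)$. Hence $I\to1-pe^{-\lambda_0\phi_0}$, which is also the limit of $\Gamma_V(\lambda)$.

\emph{Step 4. Level $j$, when the $P_n$ are equal and $0<\kappa_0<\infty$.} Now $q$ is uniform on $\kappa V$ points. Suppose that $z$ values occur twice in $\mathbf y$ and that none occurs more often. The indices producing $\mathbf y$ must be distinct, except that they may coincide on some $u$ of these $z$ pairs. Hence, for fixed $z$,
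\[
\frac{Q_J(\mathbf y)}{q^J(\mathbf y)}=\sum_{u=0}^z\binom zu\kappa^u\prod_{r<J-u}\Bigl(1-\frac rV\Bigr)\to e^{-\lambda_0}(1+\kappa_0)^z .
\]
Under $q^J$, the probability that some value occurs three times tends to zero, and $z$ is asymptotically Poisson with mean $\lambda_0/\kappa_0$. Since $I=\int(1-p\,Q_J/q^J)_+\,dq^J$, bounded convergence shows that $I$ and $\Gamma_V(\lambda)$ again have the same limit.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}\label{proofsec}

\begin{proof}
(i) Put $\lambda_j=M^{2j}/(2V)$, and measure both sides of (\ref{equiv}) in units of $\theta^hV^{-\alpha/2}$. In these units $\theta^{h+j}$ is $(2\lambda_j)^{-\alpha/2}$. By (\ref{sandwich}), the right side lies between $\theta\Psi(x)$ and $\Psi(x)$, where $x=\frac12\log_MV$. So it suffices to show that the two sides differ by $o(1)$.

Expand the left side by Lemma \ref{ultra}, writing $k=h+j$, and fix $B>1$. By Lemma \ref{profile}, the terms with $\lambda_j\in[1/B,B]$ contribute $o(1)$ to the difference. The terms with $\lambda_j>B$ contribute $O(B^{-\alpha/2})$ to each side. The terms with $\lambda_j<1/B$ contribute $O(B^{\alpha/2-1})$ to the right side, by (\ref{sandwich}).

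To bound these last terms on the left side, let $j_0$ be the largest such $j$ and put $k_0=h+j_0$. Once $V$ is large we have $k_0\ge c\log V\ge cM^h$, with constants independent of $B$. Lemma \ref{order} then gives
\[
\sum_{k\le k_0}\theta^k\Delta_k\le\frac{C\theta^{k_0}M^{2k_0}}{k_0^2V}\le C\theta^{h+j_0}\lambda_{j_0},
\]
which is $O(B^{\alpha/2-1})$ in our units. Letting $V\to\infty$ and then $B\to\infty$ proves (\ref{equiv}).

Next put $y=Ht_h/\log V$. Its limit points lie in $[3/4,3M/4]$, and
\[
\theta^h\sim\Bigl(\frac{MH}{(M-1)y\log V}\Bigr)^\alpha .
\]
Consider a sequence along which $y\to y_0$ and $x\to x_0$ modulo $1$. If $y_0>1$, then $\phi_V\to1$ and $\kappa\to\infty$ when the $P_n$ are equal, so $\Gamma_V$ approaches the upper bound in (\ref{sandwich}). If $y_0<1$, it similarly approaches the lower bound. Thus every limit point of $(\sqrt V\log V)^\alpha d_\alpha(\rho_V,\rho)$ along the sequence has the form
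\[
\Bigl(\frac{zH}{M-1}\Bigr)^\alpha\Psi(x_0),
\]
where $z=M/y_0$ if $y_0>1$, $z=1/y_0$ if $y_0<1$, and $z\in[1,M]$ if $y_0=1$. In all cases $1\le z\le M$.

Every pair $(x_0,y_0)$ with $3/4<y_0<3/2$ occurs. Indeed, for each large integer $g$ we can choose $V$ with $\log V=Ht_g/y_0+O(1)$ and $x=x_0+o(1)$ modulo $1$, and then $h(V)=g$. Letting $y_0\uparrow1$ and $y_0\downarrow1$ gives the stated lower and upper limits.

(ii) For distinct nodes $i,i'$ at the same level, let $\rho^{ii'}$ be obtained from $\rho$ by overwriting the subtree at $i'$ with the subtree at $i$. Fix $k$. The probability that $\{i,i'\}$ gives the only collision at levels $\le k$ is $V^{-1}+O(V^{-2})$. The probability of more than one collision is $O(V^{-2})$. So on $T_k$
\[
\rho_V=\rho+\frac1V\sum_{\{i,i'\}}(\rho^{ii'}-\rho)+O(V^{-2}),
\]
and $V\Delta_k$ converges to a limit $e_k$. By Lemma \ref{order}, $e_1\ge2\eta$ and $V\theta^k\Delta_k\le C/k^2$. Dominated convergence gives $Vd_\alpha(\rho_V,\rho)\to(1-\theta)\sum_{k\ge1}\theta^ke_k\in(0,\infty)$.
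\end{proof}

\section{Superfractals}\label{super}

Let $f^n_m$, for $n\le N$ and $m\le M$, be maps of a compact metric space $\X$ with Lipschitz constant at most $l\in(0,1)$. Let $p^n_m\ge0$ be weights with $\sum_mp^n_m=1$. Together with $(P_n)$, these data form a \emph{superIFS}. Define $\alpha$ by $l=M^{-\alpha}$, so that $\theta=l$.

For $\omega\in\Omega$ and $i=i_1\dots i_k$, put
\[
f_i=f^{\omega(\emptyset)}_{i_1}\circ f^{\omega(i_1)}_{i_2}\circ\dots\circ f^{\omega(i_1\dots i_{k-1})}_{i_k},
\]
and let $p_i$ be the corresponding product of weights. The fractal set and fractal measure coded by $\omega$ are
\[
\F(\omega)=\lim_{k\to\infty}\bigcup_{|i|=k}f_i(\X),\qquad\tilde\F(\omega)=\lim_{k\to\infty}\sum_{|i|=k}p_if_i(\varsigma),
\]
for any $\varsigma\in\mathbb P(\X)$. The $f_i$ and $p_i$ with $|i|=k$ depend only on labels at levels $<k$. So both $\F$ and $\tilde\F$ are Lipschitz on $(\Omega,d_\alpha)$, with constant $\diam\X$.

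As in \cite[Section 5]{BHS05}, let $\mathfrak H_{V,1},\mathfrak H,\mathfrak P_{V,1},\mathfrak P$ be the images under $\F$ of $\Omega_{V,1},\Omega,\rho_V,\rho$. A tilde denotes the corresponding image under $\tilde\F$.

\begin{definition}
The superIFS is \emph{fully separated} if every $f^n_m$ multiplies distances by exactly $l$, and the $NM$ sets $f^n_m(\X)$ are pairwise disjoint.
\end{definition}

Such systems exist on $[0,1]$ when $NMl<1$. They exist for every $l$ on the space of sequences of pairs $(n,m)$, where $f^n_m$ prefixes the symbol $(n,m)$.

In a fully separated system, let $\delta>0$ be the least distance between two of the sets $f^n_m(\X)$. Suppose $\omega(i)\ne\omega'(i)$ with $|i|=k$, and let $f_i$ be formed from $\omega$. Then
\begin{equation}\label{sep}
\operatorname{dist}(x,\F(\omega'))\ge\delta l^k\qquad\text{for all }x\in\F(\omega)\cap f_i(\X).
\end{equation}
Indeed, the address of $x$, as a sequence of pairs $(n,m)$, differs within its first $k+1$ places from the address of every point of $\F(\omega')$.

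\subsection{$V$-variable Fractal Sets.}

\begin{theorem}\label{sets}
For every superIFS and all large $V$,
\[
d(\mathfrak P_{V,1},\mathfrak P)\le C\varepsilon_\alpha(V),\qquad d(\mathfrak H_{V,1},\mathfrak H)\le C(V\log V)^{-\alpha}.
\]
If the superIFS is fully separated, both inequalities can be reversed, with a different constant.
\end{theorem}

\begin{proof}
The map $\F$ is Lipschitz, and by (\ref{sep}) it is bi-Lipschitz in the fully separated case. Apply Theorems \ref{main} and \ref{explicit}.
\end{proof}

\subsection{$V$-variable Fractal Measures.}
One repeated subtree carries little mass, so measures can converge faster than sets.

\begin{theorem}\label{measures}
For every superIFS and all large $V$,
\[
d(\tilde{\mathfrak P}_{V,1},\tilde{\mathfrak P})\le C\tilde\varepsilon_\alpha(V).
\]
If the superIFS is fully separated and all $p^n_m=1/M$, then $d(\tilde{\mathfrak P}_{V,1},\tilde{\mathfrak P})\asymp\tilde\varepsilon_\alpha(V)$.
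\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $\hat\rho_b$ be the empirical measure of $b$ independent samples from $\rho$. By Cauchy--Schwarz, $\E\|\hat\rho_b-\rho\|_k\le\sqrt{N^{t_k}/b}$. Let $g$ be least with $N^{t_g}>\sqrt b$. Lemma \ref{ultra} gives
\[
\E\,d_\alpha(\hat\rho_b,\rho)\le b^{-1/4}+\theta^g\le C(\log2b)^{-\alpha}.
\]

Let $f$ be $1$-Lipschitz on $\mathbb P(\X)$. Condition on the types and labels at levels $<j$. Then $f(\tilde\F(\omega))$ is a function $\psi$ of the trees placed in the slots at level $j$. We have $\tilde\F(\omega)=\sum_{|i|=j}p_if_i(\tilde\F(\omega^i))$, where $\omega^i$ is the subtree at $i$. So $\psi$ is Lipschitz in its $r$th variable with constant $l^jw_r\diam\X$, where $w_r$ is the sum of the $p_i$ over the nodes of slot $r$. Note that $\sum w_r=1$. By Section \ref{chain} and (\ref{replace}),
\[
d(\tilde\F(\nu_j),\tilde\F(\nu_{j-1}))\le Cl^j\max_{1\le b\le\min(M^j,V)}\frac bV(\log2b)^{-\alpha}.
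\]
Since $\nu_j\to\rho_V$, summing over $j$ gives
\[
d(\tilde{\mathfrak P}_{V,1},\tilde{\mathfrak P})\le\frac CV\sum_{1\le j\le\log_MV}M^{(1-\alpha)j}j^{-\alpha}+C(V\log V)^{-\alpha}\le C\tilde\varepsilon_\alpha(V).
\]

\emph{Lower bound.} Let $\ham_k(\omega,\omega')$ be the proportion of level-$k$ nodes at which $\omega$ and $\omega'$ differ. Integrate the $1$-Lipschitz function $\operatorname{dist}(\cdot,\F(\omega'))$, using (\ref{sep}) and the inequality $\max_kl^k1_{E_k}\ge(1-l)\sum_kl^k1_{E_k}$, valid for any sets $E_k$. This gives
\[
d(\tilde\F(\omega),\tilde\F(\omega'))\ge\delta(1-l)\sum_kl^k\ham_k(\omega,\omega').
\]
In particular $\tilde\F$ is injective, so couplings of the image measures lift to $\Omega$. Let $\bar d_k$ be the infimum of $\E\ham_k$ over couplings of $\rho_V$ and $\rho$. Then
\begin{equation}\label{dbar}
d(\tilde{\mathfrak P}_{V,1},\tilde{\mathfrak P})\ge\delta(1-l)\sum_kl^k\bar d_k .
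\end{equation}
The event used in Lemma \ref{order} shows that $\bar d_1\ge2\eta/(MV)$. We claim that, for some $k_1$ independent of $V$,
\begin{equation}\label{claim}
\bar d_k\ge\frac{cM^k}{kV}\qquad\text{whenever }k\ge k_1\text{ and }M^k\le kV .
\end{equation}

Let $g$ be least with $M^g\ge2\eta^{-2}k\log M$, and put $J=M^{k-g}$. For $k\ge k_1$ we have $J\ge cM^k/k$ and $2\le J\le V$. Divide the labels at level $k$ into $J$ words of length $M^g$, one for each node of level $k-g$. Let $\mathcal S$ be the set of trees in which any two of these words differ in a proportion greater than $\eta$ of their places. Hoeffding's inequality gives $\rho(\mathcal S^c)\le J^2\exp(-2\eta^2M^g)\le M^{-2k}$. Put
\[
f(\omega)=\inf_{\omega'\in\mathcal S}\ham_k(\omega,\omega').
\]
Then $f$ is $1$-Lipschitz for $\ham_k$, and $\int f\,d\rho\le M^{-2k}$.

Suppose that $J-u$ types occur at level $k-g$. Nodes of the same type have equal words. To reach $\mathcal S$, all but one of the words of each type must be changed in a proportion greater than $\eta/2$ of their places. Hence $f\ge\eta u/(2J)$. There are at most $J$ slots at this level, so
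\[
\E u\ge J-V\bigl(1-(1-1/V)^J\bigr)\ge\binom J2\frac1V-\binom J3\frac1{V^2}\ge\frac{J^2}{6V}.
\]
If $u>0$, there has been a collision. Splitting according to whether there is a collision at levels $\le k$, and using (\ref{birthday}), we obtain
\[
\bar d_k\ge\int f\,d\rho_V-\int f\,d\rho\ge\frac{\eta\,\E u}{2J}-(1-\pi_k)\int f\,d\rho\ge\frac1V\Bigl(\frac{\eta J}{12}-1\Bigr).
\]
This proves (\ref{claim}), after increasing $k_1$.

Now use (\ref{dbar}). If $\alpha>1$, keep only the term $k=1$. If $\alpha=1$, sum (\ref{claim}) over $k_1\le k\le\log_MV$. If $\alpha<1$, keep only the largest $k$ with $M^k\le kV$, for which $M^k\asymp V\log V$.
\end{proof}

\subsection{Fractal Dimensions.}
Let the $f^n_m$ be Euclidean similitudes with ratios $s^n_m\in(0,1)$, satisfying the uniform open set condition of \cite{BHS05}. Put $\Theta(s)=\sum_nP_n\sum_m(s^n_m)^s$. The standard random fractal almost surely has Hausdorff dimension $D$, where $\Theta(D)=1$ \cite{Fa,Gr,MW}.

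Define i.i.d.\ $V\times V$ \emph{flow matrices} $A^j$, and their growth rate, by
\[
A^j_{vv'}=\sum_{m:\,L^j_v(m)=v'}\bigl(s^{N^j_v}_m\bigr)^s,\qquad
\gamma_V(s)=\lim_{k\to\infty}\frac1k\,\E\log\sum_{v,v'}(A^1\cdots A^k)_{vv'} .
\]
By the main theorem of \cite{BHS12}, the $V$-variable fractal almost surely has Hausdorff dimension $D_V$, the unique zero of $\gamma_V$. De Wit \cite{dW} proved that $D_V\to D$. The link between large sparse random matrices and weighted trees also appears in Cook and Derrida \cite{CD}.

\begin{theorem}\label{dimension}
Let $\sigma^2=\sum_nP_n\bigl(\sum_m(s^n_m)^D-1\bigr)^2$. Then
\[
\lim_{V\to\infty}V(D-D_V)=\frac{\sigma^2}{2|\Theta'(D)|\,(1-\Theta(2D))}.
\]
\end{theorem}

\begin{proof}
Fix $s$ so close to $D$ that all the numbers $a^n_m=(s^n_m)^s/\Theta(s)$ are less than $1$. Constants below may depend on $s$.

\emph{Step 1. The martingale limit.} Under $\rho$, the sum over $|i|=k$ of the products of the $a^n_m$ along $i$ is a martingale of mean one. Its limit $W$ has the same distribution as $\sum_ma^n_mW_m$, where $n$ has distribution $(P_n)$ and the $W_m$ are copies of $W$, all independent.

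We have $\sum_nP_n\sum_m(a^n_m)^p<1$ for all integers $p\ge2$. Expanding the $p$th power of the recursion and using induction on $p$ shows that the martingale is bounded in every $L^p$. In particular $\E W=1$. For $s=D$, squaring the recursion gives $\Var W=\sigma^2/(1-\Theta(2D))$.

The Laplace transform $\Lambda(t)=\E e^{-tW}$ satisfies $\Lambda(1)<1$ and $\Lambda(t)\le\Lambda(at)^2$, where $a=\min a^n_m$. It therefore decays faster than any power of $t$. So all negative moments of $W$ are finite too. These facts are standard. We shall prove that
\begin{equation}\label{lyap}
\gamma_V(s)=\log\Theta(s)-\frac{\Var W}{2V}+O(V^{-3/2}).
\end{equation}
If $\Var W=0$, every row sum of $A^j$ is $\Theta(s)$ and (\ref{lyap}) is trivial. So assume $\Var W>0$.

\emph{Step 2. A pool estimate.} For a probability vector $u$ with Euclidean norm $|u|$, put
\[
\mathcal E(u)=\E\log\sum_ru_rX_r-\E\log\sum_ru_rX'_r ,
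\]
where $X$ is a pool sample and $X'$ is an independent sample from the distribution of $W$. We claim that, uniformly in $u$ and in its length,
\begin{equation}\label{E}
\mathcal E(u)=-\frac1{2V}\bigl(\Var W+O(|u|+V^{-1/2})\bigr).
\end{equation}

In the $r$th term of (\ref{replace}), condition on $U_1,\dots,U_{r-1}$. For $v\in\mathcal U_r$, let $\bar u_v$ be the sum of the $u_{r'}$ with $r'<r$ and $U_{r'}=v$, and put
\[
\Sigma(x,x')=\bar u_vx+u_rx'+\sum_{v'\in\mathcal U_r\setminus\{v\}}\bar u_{v'}Y_{v'}+\sum_{r'>r}u_{r'}X'_{r'} .
\]
The index $v$ contributes $V^{-1}\E[\log\Sigma(Y_v,Y_v)-\log\Sigma(Y_v,X'_r)]$. Symmetrizing in $Y_v$ and $X'_r$, we see that this equals
\[
-\frac{\bar u_vu_r}{2V}\,\E\iint_{I\times I}\Sigma(x,x')^{-2}\,dx\,dx',
\]
where $I$ is the interval with endpoints $Y_v$ and $X'_r$.

On $I\times I$, the function $\Sigma$ lies between $\Sigma(Y_v,Y_v)$ and $\Sigma(X'_r,X'_r)$. Each of these two values is a convex combination of independent copies of $W$. By Jensen's inequality, its negative moments are bounded by those of $W$. Its $L^2$ distance from $1$ is at most $C\xi$, where $\xi^2=\sum_{v'\in\mathcal U_r}\bar u_{v'}^2+\sum_{r'\ge r}u_{r'}^2$. Now use $|\Sigma^{-2}-1|\le|\Sigma-1|(\Sigma^{-1}+\Sigma^{-2})$ and H\"older's inequality. The expected double integral is $\E(Y_v-X'_r)^2+O(\xi)=2\Var W+O(\xi)$.

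Finally, $\E\xi^2\le|u|^2+1/V$ and $\sum_ru_r\sum_v\bar u_v=(1-|u|^2)/2$. This proves (\ref{E}).

\emph{Step 3. Telescoping.} Let $w_0=(1/V,\dots,1/V)$. Define probability vectors $w_j$ and numbers $Z_j$ by $w_{j-1}A^j=\Theta(s)Z_jw_j$. Then
\[
\gamma_V(s)-\log\Theta(s)=\lim_{k\to\infty}\frac1k\sum_{j=1}^k\E\log Z_j .
\]
Let $u^j$ be the probability vector with the $VM$ entries $w_{j-1}(v)\,a^{N^j_v}_m/Z_j$. The vector $w_j$ is obtained by sending these entries to the independent uniform positions $L^j_v(m)$ and adding. In particular $|u^j|\le|w_j|$.

For a probability vector $u$ put $\Phi(u)=\E\log\sum u_rW_r$, where the $W_r$ are independent copies of $W$. Then $\E\log W\le\Phi\le0$. The recursion for $W$ and the definition of $\mathcal E$ give, respectively,
\[
\E\Phi(w_{j-1})=\E\log Z_j+\E\Phi(u^j),\qquad\E\Phi(w_j)=\E\Phi(u^j)+\E\,\mathcal E(u^j).
\]
Subtracting and summing over $j$, we obtain
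\begin{equation}\label{tele}
\gamma_V(s)-\log\Theta(s)=\lim_{k\to\infty}\frac1k\sum_{j=1}^k\E\,\mathcal E(u^j).
\end{equation}
By (\ref{E}), this is $O(1/V)$.

On the other hand, $Z_j$ is uniformly bounded. Given $w_{j-1}$, it has mean $1$, and its variance is a fixed positive multiple of $|w_{j-1}|^2$. Since $\log z\le z-1-c(z-1)^2$ on a bounded interval, $\E\log Z_j\le-c\,\E|w_{j-1}|^2$. It follows that
\[
\limsup_{k\to\infty}\frac1k\sum_{j=1}^k\E|w_j|^2\le\frac CV .
\]
Substituting (\ref{E}) into (\ref{tele}) again, and using this bound and Cauchy--Schwarz, gives (\ref{lyap}).

\emph{Step 4. The zero of $\gamma_V$.} Each $\gamma_V$ is convex, being a limit of averages of logarithms of sums of exponentials. By (\ref{lyap}), $\gamma_V\to\log\Theta$ near $D$. Hence $D_V\to D$, and by convexity
\[
\gamma_V(D)=\gamma_V(D)-\gamma_V(D_V)=(\Theta'(D)+o(1))(D-D_V).
\]
Now apply (\ref{lyap}) with $s=D$.
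\end{proof}

\begin{example}
The random Sierpinski triangles of \cite[Section 5.3]{BHS05} use three maps of ratio $1/2$ or three maps of ratio $1/3$, with equal probability. Here $D\approx1.262$, and Theorem \ref{dimension} gives $D-D_V\sim c/V$ with $c\approx0.0575$.
\end{example}

\section{Generalizations}\label{gen}

The first bound in Theorem \ref{explicit} uses only the collision estimate (\ref{birthday}), so it does not depend on the number of IFSs being finite. The logarithmic gains come from the bounded entropy per node, and we have proved them only for finitely many IFSs.

Theorems \ref{sets} and \ref{measures} are optimal within the class of superIFSs with given $M$, $N$, $(P_n)$ and $l$. A particular system, for instance one with overlaps or unequal weights, may converge faster, and we have not determined its rate. Theorem \ref{dimension} does not settle the conjecture in \cite{Tr} that $D_V$ increases with $V$.

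\end{document}
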